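\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A (Bounded Discrete Rank)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\thesubsection}{\alph{subsection}}
\title[Discrete symmetry of bounded rank]{Positively curved manifolds with discrete symmetry of bounded rank}
\author{Claude}
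\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed simply connected manifold of even dimension $n$ and positive
sectional curvature. Suppose that $\Z_p^{70}$ acts effectively by isometries, where
the prime $p$ exceeds a constant depending only on $n$. We prove: (1) If the odd
Betti numbers of $M$ with $\Z_p$-coefficients vanish, then $M$ has the mod $p$ and
the rational cohomology ring of a sphere, a complex projective space or a
quaternionic projective space. (2) With no hypothesis on the cohomology, the fixed
point components fall into classes of total Betti number $2$, $\frac n2+1$ or
$\frac n4+1$. Earlier classifications under discrete symmetry require a rank growing
linearly with $n$.
\end{abstract}

\maketitle

\section{Introduction}

How much symmetry forces a positively curved manifold to resemble a rank one
symmetric space? For isometric torus actions, the first answers required a rank
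proportional to the dimension (Grove--Searle \cite{GS}, Wilking \cite{Wi}). Kennard
\cite{Ke} obtained obstructions from a logarithmic rank. Kennard, Wiemeler and
Wilking \cite{KWW} then removed the dependence on the dimension: a closed orientable
positively curved manifold with vanishing odd Betti numbers and an isometric
$T^7$-action has the rational cohomology of a sphere or of a complex or quaternionic
projective space. For further results at bounded torus rank, see \cite{Ni,NW}.

For the elementary abelian groups $\Z_p^r$ the theory has remained at the first of
these stages. Fang and Rong \cite{FR} classified the even-dimensional manifolds up to
homotopy when $p$ is large in terms of the dimension $n$ and $r$ is at least about
$\frac{3n}8$. Su and Wang \cite{SW} studied the Euler characteristic, and
\cite{KKS,Ab} treat small primes when there is a fixed point. In all the
classification results known to us, $r$ grows linearly with $n$. The question has
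gained interest from the recent metrics of positive curvature on $S^2\times S^2$
\cite{BH} and $S^3\times S^3$ \cite{GFL}, since neither manifold carries such a
metric with a circle symmetry.

We consider the following problem:
\begin{center}
\emph{Does the theorem of Kennard--Wiemeler--Wilking hold for $\Z_p^r$-actions,\\
with $r$ independent of the dimension?}
\end{center}
Our first theorem says that it does for large primes. Actions on the ambient manifold
$M$ are assumed to be effective. A $G$-action is \emph{equivariantly formal} if
$H_G^*(M;\Z_p)\to H^*(M;\Z_p)$ is onto.

\begin{thmA}
For every even $n$ there is a constant $p(n)$ with the following property. Let $M$ be
a closed simply connected $n$-manifold of positive sectional curvature, with an
isometric $\Z_p^r$-action, where $r\ge 70$ and $p\ge p(n)$ is prime. Assume that
$H^{\odd}(M;\Z_p)=0$, or only that the action is equivariantly formal. Then $M$ has
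the cohomology ring of $S^n$, $\C P^{n/2}$ or $\HH P^{n/4}$, both with $\Z_p$ and with
rational coefficients.
\end{thmA}

Linear actions show that all three cases occur. Without a hypothesis on $H^*(M)$, we
find that the fixed point set has the size of a disjoint union of fixed point sets of
these models.

\begin{thmB}
Let $M$ be a closed simply connected manifold of even dimension $n$ and positive
sectional curvature, with an isometric $\Z_p^r$-action, $r\ge70$, $p\ge p(n)$. Then the
fixed point components can be partitioned into classes, each of total Betti number
$2$, $\frac n2+1$ or $\frac n4+1$. Moreover,
\[
\chi(M)=2i+\Bigl(\frac n2+1\Bigr)j+\Bigl(\frac n4+1\Bigr)l,
\]
where $i,j,l$ are the numbers of classes of the three kinds, and $i+j+l\ge1$.
\end{thmB}

\begin{corC}
Let $M$ be a closed simply connected manifold of even dimension $n$ with
$H^{\odd}(M;\Q)=0$, whose rational cohomology ring is not that of $S^n$, $\C P^{n/2}$
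or $\HH P^{n/4}$. If $p\ge p(n)$ and $H^*(M;\Z)$ has no $p$-torsion, then no positively
curved metric on $M$ admits an isometric $\Z_p^{70}$-action.
\end{corC}

This applies, for example, to all products of two or more even-dimensional spheres
and complex or quaternionic projective spaces.

\begin{remark}
For one fixed metric and all sufficiently large $p$, an isometric $\Z_p^r$-action
extends to a torus action. The threshold for this depends on the metric, whereas
$p(n)$ does not. Thus the results above do not follow from \cite{KWW}.
\end{remark}

The constant $70$ is not claimed to be optimal, and for tori Theorem A is weaker than
\cite{KWW}. The Wallach manifold $F_4/\mathrm{Spin}(8)$ shows that rank $4$ is not
enough. We leave the following open.

\begin{problem}
Is Theorem A true for $r\ge5$? Is there only one class in Theorem B?
\end{problem}

Let us indicate the proof. Two tools used for tori are not available. The splitting
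theorem of \cite{KWW} makes use of finite isotropy groups inside a torus, and has no
counterpart for $\Z_p^r$. The four-periodicity theorem of \cite{Ke} gives rational
information, while Smith theory needs information modulo $p$, where the period could
a priori be large.

In place of the splitting theorem we lift the configuration of weights to $\C$ and
apply a Sylvester--Gallai theorem of Geelen and Kroeker \cite{GK}. This places a fixed
point component in a totally geodesic submanifold $N$ with periodic mod $p$
cohomology. The main step is to show that the periodic algebra of $N$ has no
nilpotent elements. A nilpotent element would produce two disjoint totally geodesic
submanifolds that are too large for Frankel's theorem. It follows that the fixed
point components of all subgroups of corank at most six are cohomology spheres or
projective spaces. We then glue their equivariant generators to a single class on
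$M$. Gluing by means of the Chang--Skjelbred lemma \cite{CS} is the strategy of
\cite{GW,KWW}. The existence of fixed points, and the use of Gromov's Betti number
bound to make $p(n)$ uniform, come from \cite{FR}.

The paper has four further sections.

\noindent Section 1 contains the results that we quote.

\noindent Section 2 determines the cohomology of the fixed point components.

\noindent Section 3 proves Theorem B.

\noindent Section 4 proves Theorem A and Corollary C.

\section{Preliminaries}

Throughout, $p$ is an odd prime, and cohomology has coefficients in $\F=\Z_p$ unless
others are shown. We write $\beta(Y)=\dim H^*(Y)$. A closed connected
even-dimensional manifold is called \emph{standard} if it has the cohomology ring of
a point, a sphere, a complex projective space or a quaternionic projective space.

Let a $p$-group act isometrically on an oriented manifold of even dimension and
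positive curvature. Its fixed point components are totally geodesic and have complex
normal bundles. So they are orientable and even-dimensional. In the closed case they
are simply connected, by Synge's theorem.

\subsection{Connectedness and periodicity}

\begin{theorem}[Frankel \cite{Fr}]\label{frankel}
Two disjoint closed totally geodesic submanifolds of a closed connected positively
curved manifold $Y$ have dimensions whose sum is less than $\dim Y$.
\end{theorem}

\begin{theorem}[Wilking \cite{Wi}]\label{wilking}
Let $N_1,N_2$ be closed totally geodesic submanifolds of codimensions $k_1\le k_2$ in a
closed positively curved manifold $Y$, with $k_1+k_2\le\dim Y$. Then the inclusion
$N_1\cap N_2\to N_2$ is $(\dim Y-k_1-k_2)$-connected.
\end{theorem}

We call an inclusion $P\subset N$ \emph{maximally connected} if it is
$(\dim P)$-connected. The next lemma follows from Poincar\'e duality in $P$ and $N$.

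\begin{lemma}[Wilking \cite{Wi}]\label{periodic}
Let $P\subset N$ be a maximally connected inclusion of closed oriented manifolds, of
codimension $k$, and let $e\in H^k(N)$ be dual to $P$. Then multiplication by $e$ from
$H^i(N)$ to $H^{i+k}(N)$ is surjective for $0\le i<\dim P$ and injective for
$0<i\le\dim P$.
\end{lemma}

\begin{theorem}[Kennard \cite{Ke}]\label{kennard}
In Theorem \ref{wilking}, suppose that $Y$ and $N_2$ are simply connected, that $N_1$
and $N_2$ are transverse, and that $3k_1+k_2\le\dim Y$. Then $H^*(N_2;\Q)$ is
$\gcd(4,k_1)$-periodic. In particular, there is a class of degree $\gcd(4,k_1)$
whose multiplication map is injective on $H^i(N_2;\Q)$ for $0<i\le\dim N_2-4$.
\end{theorem}

\subsection{Large primes}

By Gromov \cite{Gr}, there is a constant $b(n)\ge2$ that bounds the total Betti number,
over any field, of a closed $n$-manifold of non-negative curvature.

\begin{lemma}[Fang--Rong {\cite[Lemma 2.1]{FR}}]\label{fixed}
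If $n$ is even and $p>b(n)$, every isometric $\Z_p^r$-action on a closed positively
curved $n$-manifold has a fixed point.
\end{lemma}

\begin{lemma}\label{SG}
There is a constant $p_0(n)$ such that the following holds for $p\ge p_0(n)$. Let $W$
be a set of at most $n$ non-zero vectors in an $\F$-vector space, spanning a subspace of
dimension at least $64$. Then there are linearly independent $w_1,\dots,w_4\in W$ such
that every element of $W$ in their span is a multiple of one of them.
\end{lemma}

\begin{proof}
Geelen and Kroeker \cite{GK} proved that a simple complex-representable matroid of rank
at least $4^{k-1}$ has a flat of rank $k$ with exactly $k$ points. With $k=4$, this is
the assertion over $\C$. The representability of a given matroid amounts to the
solvability of a system of polynomial equations over $\Z$. If the system has no complex
solution, its ideal contains a non-zero integer, so it has no solution modulo a large
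prime. There are only finitely many matroids on at most $n$ elements.
\end{proof}

We fix $p(n)$ larger than $n$, $2b(n)$ and $p_0(n)$, and assume from now on that
$p\ge p(n)$.

\subsection{Equivariant cohomology}

Our reference is \cite{AP}. Let $G$ be an elementary abelian $p$-group with character
group $\widehat G$. Then $H^*(BG)=\Lambda\otimes R$. Here $\Lambda$ is an exterior
algebra, and $R$ is the polynomial ring whose linear forms, of degree $2$, are the
elements of $\widehat G$.

For a closed $G$-manifold $Y$ we have $\beta(Y^G)\le\beta(Y)$ and
$\chi(Y^G)\equiv\chi(Y) \pmod p$. The equality $\beta(Y^G)=\beta(Y)$ holds if and only
if the action is equivariantly formal. We then simply say that $Y$ is \emph{formal}. In
this case $\beta(Y^G)=\beta(Y^K)=\beta(Y)$ for each subgroup $K$, so every component of
$Y^K$ is $G$-invariant and formal.

\begin{lemma}\label{even}
If $H^{\odd}(Y)=0$ and $\beta(Y)<p-1$, then $Y$ is formal.
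\end{lemma}

\begin{proof}
First let $G=\Z_p$. The module $H^*(Y;\Z_{(p)})$ is free, lies in even degrees and has
rank less than $p-1$, so $G$ acts trivially on it. The Serre spectral sequence of the
Borel construction with $\Z_{(p)}$-coefficients lies in even degrees and collapses.
Hence $Y$ is formal. Now $\beta(Y^G)=\beta(Y)=\chi(Y)\equiv\chi(Y^G) \pmod p$, which
forces $H^{\odd}(Y^G)=0$. The general case follows by induction on the rank.
\end{proof}

For formal $Y$, put
\[
A(Y)=A_G(Y)=H_G^*(Y)/\Lambda^{+}H_G^*(Y).
\]
This is a graded $R$-algebra. It is free as an $R$-module, and $A(Y)/R^+A(Y)=H^*(Y)$. If
$F$ is a component of $Y^G$, then $A(F)=H^*(F)\otimes R$. The \emph{value} $z(F)\in R$ of
$z\in A(Y)$ is its restriction to a point of $F$.

Let $\fp$ be a prime ideal of height one in $R$. If $\fp=(w)$ with $w\in\widehat G$, the
\emph{$\fp$-pieces} of $Y$ are the components of $Y^{\ker w}$. If $\fp$ contains no
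non-zero linear form, they are the components of $Y^G$.

\begin{lemma}\label{local}
Let $Y$ be formal.
\begin{enumerate}
\item For $K\subset G$, the restriction $A(Y)\to A(Y^K)$ is injective. It becomes
bijective when the linear forms that are non-trivial on $K$ are inverted.
\item For distinct components $F,F'$ of $Y^G$, there is a class $z$ such that $z(F')=0$
and $z(F)$ is a product of non-zero linear forms.
\item For $0\neq w\in\widehat G$, two components $F,F'$ of $Y^G$ lie in the same
component of $Y^{\ker w}$ if and only if $z(F)\equiv z(F')\pmod w$ for all $z\in A(Y)$.
\item $A(Y)_\fp=\prod_E A(E)_\fp$, where $E$ runs over the $\fp$-pieces, and
$A(Y)=\bigcap_\fp A(Y)_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the localization theorem, together with freeness. For (2) and the ``if''
part of (3), apply (1) to the idempotent of a component of $Y^G$ or $Y^{\ker w}$. For
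the ``only if'' part, restrict the action to $\ker w$. Part (4) is the Chang--Skjelbred
lemma. It follows from (1), because a free $R$-module is the intersection of its
localizations at the primes of height one.
\end{proof}

\section{Fixed point components}

In Sections 2--4, $M$ is a closed simply connected manifold of even dimension $n$ and
positive sectional curvature.

\begin{theorem}\label{components}
If $K=\Z_p^s$ acts isometrically on $M$ and $s\ge64$, then every component $X$ of $M^K$
is standard.
\end{theorem}

We may assume that $f=\dim X>0$. The isotropy representation along $X$ is faithful, so
its weights span $\widehat K$. Choose weights $w_1,\dots,w_4$ as in Lemma \ref{SG}. For
$I\subset\{1,2,3,4\}$, let $N_I$ be the component containing $X$ of the fixed point set
of $\bigcap_{i\in I}\ker w_i$. Then
\[
\dim N_I=f+\sum_{i\in I}k_i
\]
with positive even integers $k_i$, which we order so that $k_1\le k_2\le k_3\le k_4$.

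Let $J\subset\{1,2,3\}$ and $i\in\{1,2,3\}\setminus J$. Apply Theorem \ref{wilking} to
$N_{J\cup\{4\}}$ and $N_{J\cup\{i\}}$ inside $N_{J\cup\{i,4\}}$. Their intersection is
connected, so it is $N_J$, and
\begin{equation}\label{chain}
N_J\subset N_{J\cup\{i\}}\ \text{ is maximally connected.}\tag{2.a}
\end{equation}
Put
\[
N=N_{123},\qquad P=N_{23},\qquad P'=N_{13},\qquad B=N_3,\qquad k=k_1,\qquad k'=k_2 .
\]
The submanifolds $P$ and $P'$ have codimensions $k$ and $k'$ in $N$ and meet
transversely in $B$. By \eqref{chain}, the inclusions of $X$, $B$, $P$ and $P'$ in $N$
are maximally connected. We have
\begin{equation}\label{range}
\dim B>k'\ge k,\qquad \dim P\ge\dim P'>2k,\qquad \dim N>3k .\tag{2.b}
\end{equation}

Let $e\in H^k(N)$ and $e'\in H^{k'}(N)$ be dual to $P$ and $P'$. If $e=0$, then Lemma
\ref{periodic} gives $H^i(N)=0$ for $0<i\le\dim P$, so $X$ is a cohomology sphere.
Assume therefore that $e\ne0$.

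Let $V=H^{<k}(N)$ and $\cA=V\otimes\F[e]$. By Lemma \ref{periodic} and Poincar\'e
duality, the natural map $\cA\to H^*(N)$ is bijective in degrees at most $\dim N$. The cup
product $V\times V\to H^{<2k}(N)=\cA^{<2k}$ extends $\F[e]$-bilinearly to $\cA$. The
resulting product is associative, because $3k<\dim N$. Thus $\cA$ is a graded
commutative algebra that continues $H^*(N)$ periodically.

\begin{lemma}\label{algebra}
There is an element $h\in\cA$ of positive even degree $2\delta$ such that
\[
\cA=\F[h]\oplus\fn,\qquad \fn=\bigoplus_{2\delta\nmid j}\cA^j,
\]
where $\fn$ is a nilpotent ideal. Multiplication by $h$ is a bijection
$\cA^j\to\cA^{j+2\delta}$ for all $j\ge0$, and $e,e'$ are non-zero multiples of powers of
$h$. For $Y=B,P,P'$, restriction identifies $H^*(Y)$ with $\cA/\cA^{>\dim Y}$.
\end{lemma}

\begin{proof}
Let $y$ be homogeneous of positive degree and not nilpotent. Since $\cA^{jk}=\F e^j$, the
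power $y^k$ is a non-zero multiple of a power of $e$. So multiplication by $y$ is
injective. As $\dim\cA^j$ is $k$-periodic, it is a bijection $\cA^j\to\cA^{j+\deg y}$.

Let $h$ be such an element of least degree. This degree is even, because odd classes
square to zero. Dividing repeatedly by $h$ shows that every homogeneous non-nilpotent
element is a multiple of a power of $h$. This gives the decomposition. The ideal $\fn$ is
nilpotent because it is generated by finitely many homogeneous nilpotent elements.

By Lemma \ref{periodic}, multiplication by $e'$ is injective on $\cA^j$ for $0<j\le k$,
hence for all $j>0$. So $e'$ is not nilpotent. Finally, for $Y=B,P,P'$ the restriction
$\cA^j\to H^j(Y)$ is bijective for $j<\dim Y$ and injective for $j=\dim Y$. The
codimension of $Y$ is a multiple of $2\delta$, so
$\cA^{\dim Y}\cong\cA^{\dim N}=\F$, and the restriction is bijective in this degree too.
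\end{proof}

Our goal is to prove that $\fn=0$. Choose subgroups $\Gamma_1,\Gamma_2\subset K$ of order
$p$ such that, among $w_1,w_2,w_3$, only $w_i$ is non-trivial on $\Gamma_i$. For the rest
of this section we work with $\Gamma=\Gamma_1\times\Gamma_2$. Then $R=\F[a,b]$, where $a$
and $b$ are the restrictions of $w_1$ and $w_2$. The group $\Gamma_1$ fixes $P$
pointwise, $\Gamma_2$ fixes $P'$ pointwise, and $B$ is a component of $N^\Gamma$.

The next lemma says that, in low degrees, the equivariant cohomology of $N$ is a trivial
deformation of the ordinary one.

\begin{lemma}\label{lift}
The manifolds $N,P,P'$ are formal, so that $A(P)=A_{\Gamma_2}(P)[a]$ and
$A(P')=A_{\Gamma_1}(P')[b]$. There is a surjective homomorphism of graded $R$-algebras
\[
\varphi:\cA[a,b]\to A(N)
\]
lifting $\cA\to H^*(N)$, with the following properties.
\begin{enumerate}
\item $\varphi(h)$ has value $0$ at $B$.
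\item $\varphi(\cA[b])$ restricts onto $A_{\Gamma_2}(P)$, and $\varphi(\cA[a])$ restricts
onto $A_{\Gamma_1}(P')$.
\item A class of degree less than $\dim P$ whose restriction to $P$ lies in
$A_{\Gamma_2}(P)$ belongs to $\varphi(\cA[b])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $B\subset N$ is maximally connected and $\dim B>k$. Hence
$H_\Gamma^j(N)\to H_\Gamma^j(B)$ is bijective for $j\le k$. So every $y\in H^{\le k}(N)$ has
a unique equivariant lift $\tilde y$ that restricts to $y|_B\otimes1$. Classes of degree
at most $k$ generate $H^*(N)$, so $N$ is formal, and therefore so are $P$ and $P'$.

The same construction applies to the $\Gamma_2$-action on $P$. By uniqueness,
$\tilde y|_P\in A_{\Gamma_2}(P)$. Likewise $\tilde y|_{P'}\in A_{\Gamma_1}(P')$.

Let $\{y_i\}$ be a homogeneous basis of $V$. The products $\tilde y_i\tilde e^{\,j}$ of
degree at most $\dim N$ form an $R$-basis of $A(N)$. By Lemma \ref{algebra}, those of
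degree at most $\dim P$ restrict to an $\F[b]$-basis of $A_{\Gamma_2}(P)$. Consequently, a
class as in (3) has all its coefficients in $\F[b]$. The corresponding statement holds
for $P'$ and $\F[a]$.

By \eqref{range}, both statements apply to the product $\tilde y_i\tilde y_l$, which has
degree less than $2k$. Its coefficients therefore lie in $\F[a]\cap\F[b]=\F$. Reducing
modulo $(a,b)$, we see that they are the coefficients of $y_iy_l$ in $\cA$. Hence
$\varphi(y_ie^j)=\tilde y_i\tilde e^{\,j}$ defines a homomorphism of algebras. It is
surjective, and (2) and (3) follow from what was just said. Since $2\delta\le k$, we have
$\varphi(h)=\tilde h$, which gives (1).
\end{proof}

\begin{lemma}\label{reduced}
The ideal $\fn$ is zero.
\end{lemma}

\begin{proof}
For a component $F$ of $N^\Gamma$, write $h(F)$ for the value of $\varphi(h)$. Nilpotent
classes have value zero, so the value of any class at $F$ is a polynomial in $h(F)$, with
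coefficients in $R$ that do not depend on $F$. By Lemma \ref{local}, distinct components
have distinct values $h(F)$. Two components lie in the same component of $N^{\ker w}$
exactly when these values are congruent modulo $w$.

\smallskip
\emph{Step 1. The class of $P'$.}
Let $\tau\in A^{k'}(N)$ be the equivariant Poincar\'e dual of $P'$. Its restriction to $P$
is the equivariant dual of $B$ in $P$, which lies in $A_{\Gamma_2}(P)$. Since $k'<\dim P$,
Lemma \ref{lift}(3) gives $\tau=\varphi(T)$ for a homogeneous $T\in\cA[b]$ with
$T\equiv e'\pmod b$. Modulo $\fn$ we can write
\[
T\equiv E(h,b^\delta)
\]
for a binary form $E$ over $\F$. If $F\subset P'$, then
$\tau(F)=E(h(F),b^\delta)$ is, up to sign, the product of the weights of the normal space
of $P'$ at $F$. We have $E(1,0)\ne0$ by Lemma \ref{algebra}, and $E(0,1)\neq0$ by taking
$F=B$.

\smallskip
\emph{Step 2. A fixed point component in $P'$.}
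Since $P'$ is formal and $\beta(P')>\beta(B)$, there is a component $F'\ne B$ of
$(P')^\Gamma$. By Lemma \ref{lift}(1) and (2), $h(F')=\lambda a^\delta$ with
$0\ne\lambda\in\F$. The polynomial $\tau(F')=E(\lambda a^\delta,b^\delta)$ is a product of
linear forms over $\F$. Let $w=a-\gamma b$ be one of them; note that $\gamma\ne0$. Then
$\mu=\lambda\gamma^\delta$ is a root of $E(h,1)$, of multiplicity $m\ge1$, say. Since
$p>n>\delta$, the form $w$ divides $\tau(F')$ exactly $m$ times.

The weights tangent to $P'$ are multiples of $a$. Therefore the component $Y$ of
$N^{\ker w}$ that contains $F'$ satisfies
\begin{equation}\label{dimY}
\dim Y=\dim F'+2m .\tag{2.c}
\end{equation}

\smallskip
\emph{Step 3. A fixed point component in $P$.}
Setting $b=1$ in $A_{\Gamma_2}(P)$ gives the ring $\prod_F H^*(F)$, where $F$ runs over the
components of $P^\Gamma$, by Lemma \ref{local}(1). In this ring $\tau$ is a unit on $B$ and
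vanishes on the other components. Put
\[
t=T|_{b=1}=E(h,1)+\nu,\qquad \nu\in\fn .
\]
By Lemma \ref{lift}(2), we obtain a surjective ring homomorphism
\begin{equation}\label{quot}
\cA/(t)\longrightarrow\prod_{F\ne B}H^*(F).\tag{2.d}
\end{equation}
The element $t$ is a sum of terms of even degree, and its term of highest degree is $e'$.
So $t$ is central and is not a zero divisor, and $\cA=\cA^{<k'}\oplus t\cA$. By Lemma
\ref{algebra}, the target of \eqref{quot} has dimension
$\beta(P)-\beta(B)=\dim\cA^{<k'}$. Hence \eqref{quot} is an isomorphism.

The maximal ideal $(h-\mu,\fn)$ of $\cA/(t)$ thus corresponds to a component $F''$ of
$P^\Gamma$ with $h(F'')=\mu b^\delta$, and $H^*(F'')$ is the localization of $\cA/(t)$ at
this ideal. Now $h(F'')\neq h(F')$ and $h(F'')\equiv h(F')\pmod w$. So $F''$ is disjoint
from $F'$ and lies in $Y$. Theorem \ref{frankel} and \eqref{dimY} give
\begin{equation}\label{small}
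\dim F''<2m .\tag{2.e}
\end{equation}

\smallskip
\emph{Step 4. A non-zero product.}
Suppose that $\fn\ne0$. Choose a non-zero homogeneous $y\in\fn$ of least degree with
$y\fn=0$. It is not divisible by $h$, so it is part of a basis of the free $\F[h]$-module
$\cA$. We claim that $y(h-\mu)^{m-1}\ne0$ in $H^*(F'')$.

Since $\fn$ is nilpotent, the localization in Step 3 is obtained by inverting the
polynomials $q\in\F[h]$ with $q(\mu)\neq0$. If the claim fails, then
\[
q\,(h-\mu)^{m-1}y=tu
\]
for such a $q$ and some $u\in\cA$. Multiplying by $\fn$ gives $tu\fn=0$, so $u\fn=0$.
Hence $tu=E(h,1)u$. Comparing the coefficients of the basis element $y$, we find that
$(h-\mu)^m$ divides $q\,(h-\mu)^{m-1}$, which is false. This proves the claim.

In $H^*(F'')$, the image of $y$ is a sum of classes of positive degree, and the image of
$h-\mu$ is a sum of classes of positive even degree. So $\dim F''\ge2m-1$. As $\dim F''$
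is even, this contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
By Lemma \ref{reduced}, $H^*(N)$ is a truncated polynomial ring on $h$. It lies in even
degrees, so the rational Betti numbers of $N$ equal the mod $p$ ones. Theorem
\ref{kennard} applies to $N_{234}$ and $N$ inside $N_{1234}$, because
$3k_1+k_4\le\dim N_{1234}$. Since $H^k(N;\Q)\ne0$ and $k\le\dim N-4$, it shows that $N$ has
a non-zero rational class of degree $2$ or $4$. Hence $2\delta\le4$.

Finally, $H^j(X)=H^j(N)$ for $j<f$. If $f\le2\delta$, then $X$ is a cohomology sphere.
Otherwise Poincar\'e duality shows that $h$ generates $H^*(X)$. In both cases $X$ is
standard.
\end{proof}

\section{Proof of Theorem B}

Let $G=\Z_p^r$, $r\ge70$, act isometrically on $M$. For a component $F$ of $M^G$ and a
subspace $U\subset\widehat G$, let $M_U(F)$ be the component containing $F$ of the fixed
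point set of $U^\perp=\bigcap_{w\in U}\ker w$. We abbreviate $M_{\F w}(F)$ to $M_w(F)$. If
$\dim U\le\rho\le6$, we call $M_U(F)$ a \emph{face of rank at most $\rho$}.

A face $Z$ is $G$-invariant. It is standard by Theorem \ref{components}, and formal by
Lemma \ref{even}. If $\dim Z>0$, let $d(Z)$ be the degree of a generator of $H^*(Z)$, and
call any homogeneous lift of such a generator to $A(Z)$ a \emph{generator} of $Z$. It
generates $A(Z)$ as an $R$-algebra. We have
\begin{equation}\label{dimZ}
\dim Z=d(Z)\bigl(\beta(Z)-1\bigr),\qquad d(Z)\in\{2,4\}\ \text{ if }\beta(Z)\ge3 .\tag{3.a}
\end{equation}

\begin{lemma}\label{difference}
Let $x$ be a generator of a face $Z=M_U(F)$, and let $F'\ne F$ be another component of
$Z^G$. Then $x(F)-x(F')$ is a non-empty product of non-zero linear forms. Each such
factor $w$ belongs to $U$ and satisfies $F'\subset M_w(F)$.
\end{lemma}

\begin{proof}
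Write the class in Lemma \ref{local}(2) as a polynomial in $x$. This shows that
$x(F)-x(F')$ divides a product of non-zero linear forms. It is homogeneous of positive
degree, so the first assertion holds. If $w$ is a factor, then $F$ and $F'$ lie in one
component of $Z^{\ker w}$, by Lemma \ref{local}(3). If $w\notin U$, then $\ker w$ and
$U^\perp$ generate $G$, and this component would be $F$ itself.
\end{proof}

For components of $M^G$, write $F\sim F'$ if they lie in a common face of rank at most
one. By Lemma \ref{difference}, any two components in a common face are related. If
$F\sim F'\sim F''$, then all three lie in a face $M_U(F')$ with $\dim U\le2$. Hence $\sim$
is an equivalence relation.

For a class $\cC$, put $\beta(\cC)=\sum_{F\in\cC}\beta(F)$. Every $F$ lies in a face of
positive dimension, so $\beta(\cC)\ge2$.

\begin{lemma}\label{nested}
Let $Y\subset Z$ be faces with $\beta(Y)\ge3$. Then $d(Y)\le d(Z)$. If both equal $d$, then
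the restriction $A^d(Z)\to A^d(Y)$ is bijective.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(1), $A(Z)\to A(Y)$ becomes surjective when all non-zero linear forms
are inverted. So a generator of $Z$ does not restrict to an element of $R$. It remains to
note that $A^j(Y)=R^j$ for $j<d(Y)$, that $A^{d(Y)}(Y)$ is spanned by $R^{d(Y)}$ and a
generator, and that the same holds for $Z$.
\end{proof}

Fix a class $\cC$ with $\beta(\cC)\ge3$. We choose a face $Y=M_{U_0}(F_0)$ with $F_0\in\cC$
and $\beta(Y)\ge3$, as follows. If possible, we choose it with $\dim U_0\le4$ and $d(Y)=4$.
Otherwise we choose it with $\dim U_0\le2$. The latter can always be done, since some set of
at most three members of $\cC$ has total Betti number at least $3$. Put $d=d(Y)$.

Call a subspace $U\supset U_0$ \emph{admissible} if $\dim U/U_0\le2$, and put
$Z_U=M_U(F_0)$. This is a face, and $d(Z_U)=d$. In the first case this follows from Lemma
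\ref{nested}. In the second case $Z_U$ has rank at most $4$, and it follows from the choice
of $Y$. Every member of $\cC$ lies in some $Z_U$ with $\dim U/U_0\le1$. Hence any two
members lie in a common $Z_U$ with $U$ admissible.

\begin{proposition}\label{glue}
There is an element $x\in\prod_{F\in\cC}A^d(F)$ whose restriction to $Z_U^G$ is the
restriction of a generator of $Z_U$, for every admissible $U$. Moreover,
$n=d\,(\beta(\cC)-1)$.
\end{proposition}

\begin{proof}
Fix a generator of $Y$. By Lemma \ref{nested}, it extends uniquely to a generator $x_U$ of
$Z_U$. By uniqueness, $x_{U'}$ restricts to $x_U$ when $U\subset U'$.

For $F\in\cC$, choose $U$ with $\dim U/U_0\le1$ and $F\subset Z_U$, and set
$x|_F=x_U|_F$. This does not depend on $U$, because the sum of two such subspaces is
admissible. Now let $U$ be any admissible subspace with $F\subset Z_U$ and $F\ne F_0$.
Lemma \ref{difference} gives $w\in U$ with $F\subset Z_{U_0+\F w}$. Hence $x_U|_F=x|_F$.
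This proves the first assertion.

Next, let $U$ run over the subspaces with $\dim U/U_0=1$. We claim that each $F\in\cC$
outside $Y$ lies in $Z_U$ for exactly one such $U$. Suppose that it lies in $Z_U$ and
$Z_{U'}$ with $U\ne U'$. By Lemma \ref{difference}, a linear factor $w$ of $x(F)-x(F_0)$
belongs to $U\cap U'=U_0$. Then $F\subset M_w(F_0)\subset Y$, a contradiction. Since faces
are formal, the claim gives
\[
\beta(\cC)-\beta(Y)=\sum_U\bigl(\beta(Z_U)-\beta(Y)\bigr).
\]
Each weight at $F_0$ outside $U_0$ also lies in exactly one such $U$, so
\[
n-\dim Y=\sum_U(\dim Z_U-\dim Y).
\]
The second assertion now follows from \eqref{dimZ}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{fixed} there is at least one class. By Proposition \ref{glue}, each class
has total Betti number $2$, $\frac n2+1$ or $\frac n4+1$. The components of $M^G$ are
standard, so $\chi(M^G)=\beta(M^G)$. The integers $\chi(M)$ and $\chi(M^G)$ are congruent
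modulo $p$, and both have absolute value at most $b(n)<p/2$. Hence they are equal.
\end{proof}

\section{Proofs of Theorem A and Corollary C}

We keep the notation of Section 3. By Lemma \ref{even}, $M$ is formal under either
hypothesis of Theorem A. We regard $A(M)$ as a subring of $A(M^G)$.

\begin{lemma}\label{oneclass}
All components of $M^G$ are equivalent.
\end{lemma}

\begin{proof}
The fixed point components inside any $\fp$-piece belong to a single class. So the
characteristic function of a class lies in $A(M)_\fp$ for every $\fp$. By Lemma
\ref{local}(4), it lies in $A^0(M)=\F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\beta(M)=2$, then $M$ is a mod $p$ cohomology sphere. Otherwise the unique class has
total Betti number at least $3$, and Proposition \ref{glue} provides $x\in A^d(M^G)$ with
$d\in\{2,4\}$. We shall prove that $A(M)=R[x]$.

Let $\fp$ be a prime of height one, and let $E$ be a $\fp$-piece of $M$. Since $E$ is
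formal, it contains a component $F$ of $M^G$, and $E$ is either $F$ or $M_w(F)$. Hence
$E\subset Z_U$ for some admissible $U$, and $E$ is a $\fp$-piece of $Z_U$. By Lemma
\ref{local}(4), $A(Z_U)_\fp\to A(E)_\fp$ is onto. Therefore $x|_{E^G}$ lies in $A(E)$ and
generates the $R_\fp$-algebra $A(E)_\fp$. It is annihilated by the polynomial
\[
q_E(t)=\prod_{F\subset E}\bigl(t-x(F)\bigr)^{n+1}\in R[t].
\]

Let $F$ and $F'$ be components of $M^G$ in different $\fp$-pieces. They lie in a common
$Z_U$ with $U$ admissible. By Lemma \ref{difference}, $x(F)-x(F')$ is a product of linear
forms, none of which belongs to $\fp$. So it is a unit of $R_\fp$. Thus the polynomials
$q_E$ are pairwise comaximal in $R_\fp[t]$, and the Chinese remainder theorem gives
\[
R_\fp[x]=\prod_EA(E)_\fp=A(M)_\fp .
\]

The minimal polynomial of $x$ over the fraction field of $R$ is a product of factors
$t-x(F)$. It is monic with coefficients in $R$, so $R[x]$ is a free $R$-module. The free
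modules $R[x]$ and $A(M)$ have the same localization at every prime of height one. Hence
they are equal.

Reducing modulo $R^+$, we find that $H^*(M)$ is generated by one element of degree $2$ or
$4$. So $M$ is standard in all cases. In particular, $H^*(M;\Z_{(p)})$ is free and lies in
even degrees. By Nakayama's lemma it is generated by one element, of the same degree as
the generator of $H^*(M)$. This gives the statement over $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary C]
The hypotheses imply that $H^{\odd}(M;\Z_p)=0$, so Theorem A applies to any such metric and
action.
\end{proof}

\end{document}
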